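\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}

\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}

\DeclareMathOperator{\Cu}{Cu}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ca}{$C^*$-al\-ge\-bra}
\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}

\title{A density criterion for the covering dimension of Cuntz semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 46L05, 46L85; Secondary 54F45}
\keywords{$C^*$-algebras, Cuntz semigroups, covering dimension}

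\begin{document}

\begin{abstract}
We give a short proof of the theorem of Thiel and Vilalta that separable sub-\ca{s} determine the covering dimension of the Cuntz semigroup of a \ca.

The proof rests on one observation: the dimension is at most $n$ exactly when certain sets of tuples of positive elements are norm-dense, and these sets grow with the algebra.
Permanence under approximation and the L\"owenheim-Skolem condition then follow as they do for the stable rank.
\end{abstract}

\maketitle

\section{Introduction}

The Cuntz semigroup $\Cu(A)$, which goes back to \cite{Cun78}, records how the positive elements in the stabilization of a \ca{} $A$ compare with each other.
It distinguishes algebras that $K$-theory and traces do not \cite{Tom08}, and it has become a standard tool in the structure theory of \ca{s}; see \cite{GP26} for a survey.

In \cite{TV22}, Thiel and Vilalta defined a covering dimension for Cuntz semigroups (see Definition~\ref{dfn:dim}), modelled on colourable refinements of open covers.
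In the sequel \cite{TV21}, they proved that this dimension can be computed from separable subalgebras.
The purpose of this note is to give a simpler proof of their theorem, which has two halves.

The first half concerns approximation.
A family $(A_\lambda)_\lambda$ of sub-\ca{s} \emph{approximates} $A$ if, for each finite set $F\subseteq A$ and each $\varepsilon>0$, a single $A_\lambda$ has distance less than $\varepsilon$ from every element of $F$.

\begin{thmIntro}[\ref{prp:Approx}]
\label{thmA}
If a family $(A_\lambda)_\lambda$ of sub-\ca{s} approximates a \ca{} $A$, then $\dim(\Cu(A))\leq\sup_\lambda\dim(\Cu(A_\lambda))$.
\end{thmIntro}

The second half is the L\"owenheim-Skolem condition.

\begin{thmIntro}[\ref{prp:LS}]
\label{thmB}
Each separable sub-\ca{} of a \ca{} $A$ lies in a separable sub-\ca{} $B\subseteq A$ with $\dim(\Cu(B))\leq\dim(\Cu(A))$.
\end{thmIntro}

Together, they give the description by separable subalgebras.

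\begin{corIntro}[\ref{prp:Char}]
For a \ca{} $A$ and $n\in\NN$, the bound $\dim(\Cu(A))\leq n$ holds precisely when each finite (equivalently, each countable) subset of $A$ lies in a separable sub-\ca{} whose Cuntz semigroup has dimension at most $n$.
\end{corIntro}

These are Theorems~A and~B and Corollary~C of \cite{TV21}.
We also obtain the sharper form of Theorem~\ref{thmB} given in \cite[Theorem~6.2]{TV21}: the algebras $B$ can be taken from a $\sigma$-complete, cofinal family for which the maps $\Cu(B)\to\Cu(A)$ are order-embeddings; see Theorem~\ref{prp:Club}.

The proofs in \cite{TV21} go through abstract $\Cu$-semigroups.
For Theorem~\ref{thmA}, a notion of approximation for such semigroups is introduced, and finite systems of Cuntz inequalities are transported into the subalgebras.
For Theorem~\ref{thmB}, a L\"owenheim-Skolem theorem for countably based sub-$\Cu$-semigroups is intertwined with one for \ca{s}, using elementary submodels \cite{FHL+21} and the continuity of the functor $\Cu$.
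Perera, Thiel and Vilalta later extended this route to general properties of $\Cu$-semigroups in \cite[Section~2]{PTV25}.
We use none of this machinery, and we do not reprove the results of \cite{TV21} about abstract $\Cu$-semigroups, which are of independent interest.

The difficulty in both theorems is that the definition of dimension has a \emph{hypothesis}, $x\ll y_1+\ldots+y_r$, which can be lost in a subalgebra.
(It is still present in Fan's reformulation in terms of positive matrices \cite[Lemma~2.4]{Fan26}.)
We remove this hypothesis.
It implies that a representative of $x$ is close to a sum $b_1+\ldots+b_r$ with $[b_j]\leq y_j$.
So it is enough to consider a sum of positive elements, covered by its own summands.
Such a cover exists in every subalgebra that contains the summands, and after cutting down at fixed levels it suffices to treat a dense set of tuples $(b_1,\ldots,b_r)$.
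This is Proposition~\ref{prp:Criterion}, for which we know of no earlier source.

The criterion has the same shape as the definitions of stable rank \cite{Rie83} and real rank \cite{BP91}, and from there on the arguments are the familiar ones.
In particular, the construction in Lemma~\ref{prp:Closing} is the usual one for separably inheritable properties in the sense of Blackadar \cite[II.8.5]{Bla06}; compare \cite[Lemma~1.3]{Phi04} for the stable rank.
The only results used without proof are the basic facts in Paragraph~\ref{pgr:Facts}.

\section{Preliminaries}

\begin{pgr}
\emph{The Cuntz semigroup.}
For positive elements $a$ and $b$ in a \ca, $a\precsim b$ means that $v_mbv_m^*\to a$ for some sequence $(v_m)_m$ in that algebra.
Given a \ca{} $A$, set
\[
P(A):=(A\otimes\KK)_+.
\]
Identifying $a,b\in P(A)$ when $a\precsim b\precsim a$ gives $\Cu(A)$.
It is ordered by $\precsim$, and its addition is $[a]+[b]=[a\oplus b]$.
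Thus, an inequality between sums of classes is a Cuntz subequivalence between diagonal matrices over $A\otimes\KK$, padded with zeros to the same size.
We write $x\ll y$ if each increasing sequence whose supremum dominates $y$ has a term that dominates $x$.

For $a\in P(A)$ and $t\geq 0$, we abbreviate
\[
[a]_t:=[(a-t)_+].
\]
This depends on the element $a$, and not only on its class.
\end{pgr}

\begin{pgr}
\label{pgr:Facts}
\emph{Basic facts.}
The following hold for $a,b\in P(A)$; see \cite[Section~2]{Ror92}, \cite[Section~2]{KR00} and \cite{CEI08}, or the exposition in \cite{GP26}.
\begin{enumerate}
\item[(F1)]
If $\|a-b\|<t$, then $[a]_t\leq[b]$.
Applying this with $(b-s)_+$ in place of $b$ and $s+t$ in place of $t$, we get $[a]_{s+t}\leq[b]_s$ for all $s\geq 0$.
\item[(F2)]
We have $[a]=\sup_{t>0}[a]_t$, and $x\ll[a]$ if and only if $x\leq[a]_t$ for some $t>0$.
In particular, $[a]_t\ll[a]_s$ for $0\leq s<t$.
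\item[(F3)]
We have $[a+b]\leq[a]+[b]$.
\end{enumerate}

We will use three immediate consequences.
First, for a sub-\ca{} $B\subseteq A$, the natural map $\Cu(B)\to\Cu(A)$ preserves sums and order, and hence also $\ll$ by~(F2).

Second, $[\mu a]=[a]$ and $[\mu a]_t=[a]_{t/\mu}$ for $\mu>0$.
So, given $x\ll[a]$ and \emph{any} $t>0$, we can \emph{rescale} $a$, without changing its class, to arrange that $x\leq[a]_t$.

Third, if $[a]\leq[c_1]+\ldots+[c_r]$, then there are $v_1,\ldots,v_r\in A\otimes\KK$ with
\begin{equation}
\label{eq:Row}
\Big\|a-\sum_{j=1}^r v_jc_jv_j^*\Big\|<1.
\end{equation}
Indeed, pick $v\in M_r(A\otimes\KK)$ such that $v(c_1\oplus\ldots\oplus c_r)v^*$ has distance less than~$1$ from $a\oplus 0\oplus\ldots\oplus 0$, and compare the upper left entries.
\end{pgr}

The next definition is \cite[Definition~3.1]{TV22}, with names added for its ingredients.

\begin{dfn}
\label{dfn:dim}
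A \emph{cover} in $\Cu(A)$ is a tuple $(x',x;y_1,\ldots,y_r)$, with $r\geq 1$, such that $x'\ll x\ll y_1+\ldots+y_r$.
Given $n\in\NN$, an \emph{$(n+1)$-colouring} of this cover is a family of elements $z_{j,k}\in\Cu(A)$, for $1\leq j\leq r$ and $0\leq k\leq n$, such that
\begin{equation}
\label{eq:Colouring}
z_{j,k}\ll y_j \ \text{ for all } j,k, \qquad
x'\ll\sum_{j,k}z_{j,k}, \qquad
\sum_{j}z_{j,k}\ll x \ \text{ for all } k.
\end{equation}
The \emph{dimension} $\dim(\Cu(A))$ is the least $n$ for which all covers have an $(n+1)$-colouring, and it is $\infty$ if there is no such $n$.
\end{dfn}

Adding zeros turns an $(n+1)$-colouring into an $(n+2)$-colouring.
Hence $\dim(\Cu(A))\leq n$ if and only if every cover has an $(n+1)$-colouring.

\section{The density criterion and approximation of \texorpdfstring{\ca{s}}{C*-algebras}}

In this section, we turn the bound $\dim(\Cu(A))\leq n$ into a density statement; see Proposition~\ref{prp:Criterion}.
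Theorem~\ref{thmA} follows at once; see Theorem~\ref{prp:Approx}.

\begin{dfn}
\label{dfn:Standard}
Let $\bb=(b_1,\ldots,b_r)\in P(A)^r$, and set $b:=b_1+\ldots+b_r$.
The \emph{standard cover} of $\bb$ is
\[
\big([b]_4,\ [b]_3;\ [b_1]_{1/r},\ldots,[b_r]_{1/r}\big).
\]
We let $G_r^n(A)$ be the set of those $\bb\in P(A)^r$ whose standard cover has an $(n+1)$-colouring in $\Cu(A)$.
\end{dfn}

The standard cover is always a cover.
Indeed, $\|b-\sum_j(b_j-\tfrac1r)_+\|\leq 1<2$, so (F1)--(F3) give
\[
[b]_4\ll[b]_3\ll[b]_2\leq[b_1]_{1/r}+\ldots+[b_r]_{1/r}.
\]
Since the map $\Cu(B)\to\Cu(A)$ preserves the relations \eqref{eq:Colouring}, we also have
\begin{equation}
\label{eq:Monotone}
G_r^n(B)\subseteq G_r^n(A) \quad\text{for every sub-\ca{} } B\subseteq A.
\end{equation}

\begin{prp}
\label{prp:Criterion}
For a \ca{} $A$ and $n\in\NN$, the following are equivalent:
\begin{enumerate}[(1)]
\item
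$\dim(\Cu(A))\leq n$;
\item
$G_r^n(A)=P(A)^r$ for all $r\geq 1$;
\item
$G_r^n(A)$ is norm-dense in $P(A)^r$ for all $r\geq 1$.
\end{enumerate}
\end{prp}
\begin{proof}
Standard covers are covers, so (1) implies~(2), and (2) trivially implies~(3).

Assume~(3), and let $(x',x;y_1,\ldots,y_r)$ be a cover.
Write $x=[a]$ and $y_j=[c_j]$, and rescale $a$ so that $x'\leq[a]_6$.
Choose $v_1,\ldots,v_r$ as in \eqref{eq:Row}.
By density, there is $\bb\in G_r^n(A)$ with $\|b_j-v_jc_jv_j^*\|<1/r$ for all $j$.
Then $b:=b_1+\ldots+b_r$ satisfies $\|a-b\|<2$, and (F1) gives
\[
x'\leq[a]_6\leq[b]_4, \quad
[b]_3\leq[a]_1\leq x, \andSep
[b_j]_{1/r}\leq[v_jc_jv_j^*]\leq y_j.
\]
By these inequalities, any $(n+1)$-colouring of the standard cover of $\bb$ also satisfies \eqref{eq:Colouring} for $(x',x;y_1,\ldots,y_r)$.
This proves~(1).
\end{proof}

\begin{lma}
\label{prp:Dense}
If $(A_\lambda)_\lambda$ approximates $A$, then $\bigcup_\lambda P(A_\lambda)^r$ is dense in $P(A)^r$ for all $r\geq 1$.
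\end{lma}
\begin{proof}
Finite matrices over $A$ are dense in $A\otimes\KK$, and the entries of $r$ such matrices can be approximated in a single $A_\lambda$.
Hence $\bigcup_\lambda(A_\lambda\otimes\KK)^r$ is dense in $(A\otimes\KK)^r$.
Now apply the continuous surjection $A\otimes\KK\to P(A)$, $c\mapsto c^*c$, in each coordinate.
\end{proof}

\begin{thm}
\label{prp:Approx}
If a family $(A_\lambda)_\lambda$ of sub-\ca{s} approximates a \ca{} $A$, then $\dim(\Cu(A))\leq\sup_\lambda\dim(\Cu(A_\lambda))$.
\end{thm}
\begin{proof}
Suppose that $\dim(\Cu(A_\lambda))\leq n$ for all $\lambda$.
By Proposition~\ref{prp:Criterion} and \eqref{eq:Monotone}, we have $P(A_\lambda)^r=G_r^n(A_\lambda)\subseteq G_r^n(A)$ for all $\lambda$ and $r$.
Thus $G_r^n(A)$ is dense by Lemma~\ref{prp:Dense}, and Proposition~\ref{prp:Criterion} gives $\dim(\Cu(A))\leq n$.
\end{proof}

\section{Reduction to separable sub-\texorpdfstring{\ca{s}}{C*-algebras}}

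In this section, we deduce Theorem~\ref{thmB} from the criterion; see Theorem~\ref{prp:LS}.
A single colouring involves only countably many elements of $A$, and by the criterion a separable subalgebra needs only countably many colourings.

\begin{lma}
\label{prp:Witness}
Consider finitely many elements of $P(A)$, and finitely many relations $\leq$ or $\ll$ that hold in $\Cu(A)$ between sums of their classes.
Then there is a separable sub-\ca{} $W\subseteq A$ such that the elements lie in $P(W)$ and the relations hold in $\Cu(W)$.
\end{lma}
\begin{proof}
By (F2), in any \ca{} the relation $\sum_i[a_i]\ll\sum_j[b_j]$ is equivalent to $\sum_i[a_i]\leq\sum_j[b_j]_t$ for some $t>0$.
So we need only treat relations $\leq$, and each of these is implemented by a sequence of matrices over $A\otimes\KK$.
View these matrices and the given elements as infinite matrices over $A$, and let $W$ be generated by their countably many entries.
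\end{proof}

\begin{lma}
\label{prp:Closing}
Suppose that a separable sub-\ca{} $W(\bb)\subseteq A$ is given for each finite tuple $\bb$ in $P(A)$.
Then each separable sub-\ca{} $B_0\subseteq A$ lies in a separable sub-\ca{} $B\subseteq A$ such that
\[
\big\{\bb\in P(B)^r : W(\bb)\subseteq B\big\}
\]
is dense in $P(B)^r$ for all $r\geq 1$.
\end{lma}
\begin{proof}
Given a separable $B_m$, choose a countable dense set $D_m\subseteq P(B_m)$.
Let $B_{m+1}$ be generated by $B_m$ and the algebras $W(\bb)$ for all finite tuples $\bb$ in $D_m$; it is again separable.
Set $B:=\overline{\bigcup_mB_m}$.
The displayed set contains $\bigcup_mD_m^r$, which is dense by Lemma~\ref{prp:Dense} because $(B_m)_m$ approximates $B$.
\end{proof}

\begin{thm}
\label{prp:LS}
Each separable sub-\ca{} $B_0$ of a \ca{} $A$ lies in a separable sub-\ca{} $B\subseteq A$ with $\dim(\Cu(B))\leq\dim(\Cu(A))$.
\end{thm}
\begin{proof}
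Set $n:=\dim(\Cu(A))$.
If $n=\infty$, take $B=B_0$.
Otherwise, the standard cover of each $\bb\in P(A)^r$ has an $(n+1)$-colouring.
Represent its members by elements of $P(A)$, and apply Lemma~\ref{prp:Witness} to these, to the $b_j$, to the cut-downs in the standard cover, and to the relations \eqref{eq:Colouring}.
This gives a separable $W(\bb)\subseteq A$ with $\bb\in G_r^n(W(\bb))$.

Let $B\supseteq B_0$ be given by Lemma~\ref{prp:Closing}.
If $W(\bb)\subseteq B$, then $\bb\in G_r^n(B)$ by \eqref{eq:Monotone}.
Hence $G_r^n(B)$ is dense in $P(B)^r$ for all $r$, and $\dim(\Cu(B))\leq n$ by Proposition~\ref{prp:Criterion}.
\end{proof}

\begin{cor}
\label{prp:Char}
For a \ca{} $A$ and $n\in\NN$, the bound $\dim(\Cu(A))\leq n$ holds precisely when each finite (equivalently, each countable) subset of $A$ lies in a separable sub-\ca{} whose Cuntz semigroup has dimension at most $n$.
\end{cor}
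\begin{proof}
A countable set generates a separable sub-\ca, so the bound implies the condition for countable sets by Theorem~\ref{prp:LS}, and thus for finite sets.
The condition for finite sets provides a family that approximates $A$, so it implies the bound by Theorem~\ref{prp:Approx}.
\end{proof}

\section{Order-embeddings of Cuntz semigroups}

In this section, which is not needed for the results above, we recover the sharper statement \cite[Theorem~6.2]{TV21}; see Theorem~\ref{prp:Club}.
There, order-embeddings come from elementary submodels, by \cite[Lemma~8.1.3]{FHL+21}.
Here, they come from a second density criterion.

Fix a \ca{} $A$.
For a sub-\ca{} $B\subseteq A$, let $E(B)$ be the set of pairs $(c,d)\in P(B)^2$ satisfying the implication
\[
[c]_2\leq[d]_2 \text{ in } \Cu(A) \quad\Longrightarrow\quad [c]_2\leq[d]_2 \text{ in } \Cu(B).
\]
Note that $E(B)\subseteq E(C)$ whenever $B\subseteq C\subseteq A$.

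\begin{lma}
\label{prp:Embedding}
The map $\Cu(B)\to\Cu(A)$ is an order-embedding if and only if $E(B)$ is dense in $P(B)^2$, and in this case $E(B)=P(B)^2$.
\end{lma}
\begin{proof}
If the map is an order-embedding, then $E(B)=P(B)^2$ by definition.

Conversely, assume that $E(B)$ is dense.
Let $a,b\in P(B)$ satisfy $[a]\leq[b]$ in $\Cu(A)$, and let $x'\ll[a]$ in $\Cu(B)$.
By (F2), it suffices to prove $x'\leq[b]$ in $\Cu(B)$.
Rescale $a$ so that $x'\leq[a]_3$ in $\Cu(B)$.
Since $[a]_1\ll[b]$ in $\Cu(A)$, we can then rescale $b$ so that $[a]_1\leq[b]_3$ in $\Cu(A)$.

Pick $(c,d)\in E(B)$ with $\|c-a\|<1$ and $\|d-b\|<1$.
By (F1),
\[
[c]_2\leq[a]_1\leq[b]_3\leq[d]_2 \quad\text{in } \Cu(A).
\]
Hence $[c]_2\leq[d]_2$ holds in $\Cu(B)$, and (F1) gives
\[
x'\leq[a]_3\leq[c]_2\leq[d]_2\leq[b] \quad\text{in } \Cu(B). \qedhere
\]
\end{proof}

A family of separable sub-\ca{s} of $A$ is \emph{cofinal} if each separable sub-\ca{} lies in one of its members.
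It is \emph{$\sigma$-complete} if it contains the closure of the union of each of its countable, directed subfamilies.

\begin{thm}
\label{prp:Club}
Suppose that $\dim(\Cu(A))\leq n$.
Let $\mathcal{S}$ consist of the separable sub-\ca{s} $B\subseteq A$ such that $\dim(\Cu(B))\leq n$ and $\Cu(B)\to\Cu(A)$ is an order-embedding.
Then $\mathcal{S}$ is cofinal and $\sigma$-complete.
\end{thm}
\begin{proof}
By Lemma~\ref{prp:Witness}, each pair in $P(A)^2$ belongs to $E(W)$ for some separable $W\subseteq A$.
In the proof of Theorem~\ref{prp:LS}, we may therefore enlarge $W(\bb)$ so that $\bb\in E(W(\bb))$ whenever $\bb$ is a pair.
For the resulting algebra $B\supseteq B_0$, the set $E(B)$ is then dense as well, and $B\in\mathcal{S}$ by Lemma~\ref{prp:Embedding}.
Thus $\mathcal{S}$ is cofinal.

Next, let $\mathcal{T}\subseteq\mathcal{S}$ be countable and directed.
Then $C:=\overline{\bigcup\mathcal{T}}$ is separable and approximated by $\mathcal{T}$, so $\dim(\Cu(C))\leq n$ by Theorem~\ref{prp:Approx}.
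Moreover, $E(C)$ contains $E(B)=P(B)^2$ for each $B\in\mathcal{T}$, and is therefore dense by Lemma~\ref{prp:Dense}.
By Lemma~\ref{prp:Embedding}, we conclude that $C\in\mathcal{S}$.
\end{proof}

\end{document}
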